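# Griffiths' second inequality fails for ferromagnets with Heisenberg spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** For spins on the sphere $S^{N-1}$ with $N\le 2$, Griffiths' second inequality says that rotation-invariant correlations increase with ferromagnetic couplings. Abdesselam conjectured that it holds for all $N\ge3$, even coefficient by coefficient in the couplings. We disprove this. For every $N\notin\{1,2,4,8\}$ we construct a finite system with two-body interactions $J\,\sigma_x\cdot\sigma_y+K(\sigma_x\cdot\sigma_y)^2$, $J,K\ge0$, in which raising one coupling $J$ lowers a two-point function. The obstruction is Hurwitz's theorem on compositions of quadratic forms. The coefficientwise conjecture fails for every $N\ge3$. In the other direction, we prove the inequality for any fixed connected system with purely bilinear interactions, and fixed observables, once $N$ is large.

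## 1. Introduction

Let $V$ be a finite set. Each $x\in V$ carries a spin $\sigma_x$ in the unit sphere $\mathbb S\subset\mathbb R^N$, and $d\sigma$ is the product of the uniform probability measures. Write $s_{xy}=\sigma_x\cdot\sigma_y$.

A *monomial* is a product of variables $s_{xy}$. A Hamiltonian $H$ is *ferromagnetic* if it is a finite sum of monomials with nonnegative coefficients. We write $\langle\cdot\rangle_H$ and $\operatorname{Cov}_H$ for expectation and covariance under the probability measure proportional to $e^{H}d\sigma$.

The second Griffiths–Kelly–Sherman inequality is the statement

$$\operatorname{Cov}_H(F_1,F_2)\ge0\quad\text{for all ferromagnetic }H\text{ and all monomials }F_1,F_2. \tag{GKS2}$$

Equivalently, every correlation $\langle F_1\rangle_H$ is nondecreasing in every coupling.

Clearing denominators and asking for positivity of each Taylor coefficient in the couplings gives a stronger statement:

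$$\iint (F_1-F_1')(F_2-F_2')\prod_{i=1}^m(M_i+M_i')\,d\sigma\,d\sigma'\ge0\quad\text{for all monomials }F_1,F_2,M_i. \tag{CGKS2}$$

Here a prime means evaluation at $\sigma'$, and the $M_i$ may repeat. Abdesselam [1, Conjecture 1.1] conjectured (CGKS2), and hence (GKS2), for all $N\ge3$.

### Previous results

- Both statements hold for $N=1$ and $N=2$, by work of Griffiths [6], Kelly and Sherman [9], and Ginibre [5].
- Ginibre's proof uses a stronger inequality, with any number of minus signs. Sylvester [14] showed that this stronger inequality fails for all $N\ge3$. He noted that this does not decide Griffiths' inequality.
- For $N=3,4$ and bilinear interactions, Dunlop [3] and Kunz, Pfister and Vuillermot [11] proved inequalities for individual spin components.
- (GKS2) holds for all $N$ when $H=0$. This is due to Herbst [7], and is also credited to Baumgartner in [1].
- Abdesselam [1] proved versions of all these inequalities in a limit of large exponents, where correlations become inverse powers of the Kirchhoff polynomial.

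To my knowledge, neither (GKS2) nor (CGKS2) had been decided for any $N\ge3$. The lack of Griffiths' inequality is still cited as an obstacle in the theory of these models [4, Remark 4].

### New results

A *pair ferromagnet* is a Hamiltonian

$$H=\sum_{\{x,y\}}\bigl(J_{xy}\,s_{xy}+K_{xy}\,s_{xy}^2\bigr),\qquad J_{xy},K_{xy}\ge0 .$$

This is the bilinear–biquadratic, or mixed isovector/isotensor, model [13]. It is one of the cases named in [1].

**Theorem A.** *Let $N\notin\{1,2,4,8\}$. There is a pair ferromagnet on a finite set, with three distinct sites $o,a,b$, such that*

$$\frac{\partial}{\partial J_{ob}}\langle\sigma_o\cdot\sigma_a\rangle_H=\operatorname{Cov}_H(s_{oa},s_{ob})<0 .$$

*There is also a nearest-neighbour pair ferromagnet on a box $\{1,\dots,n\}^2\times\{0,1\}\subset\mathbb Z^3$, with strictly positive $J$ and $K$ on every bond, such that $\operatorname{Cov}_H(s_e,s_f)<0$ for two bonds $e,f$.*

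In particular, (GKS2) is false for Heisenberg spins ($N=3$), already for two-body interactions and two-point functions.

**Theorem B.** *(CGKS2) is false for every $N\ge3$, already on seven sites.*

The exceptional dimensions in Theorem A come from a zero-temperature statement, which we settle for all $N$. For a finite graph with edge set $E$ and signs $\tau\in\{\pm1\}^E$, define the *frustration energy*

$$\Phi_N(\tau)=\min_\sigma\sum_{e\in E}(1-\tau_es_e).$$

**Theorem C.** *The inequality $\Phi_N(\tau\tau')\le\Phi_N(\tau)+\Phi_N(\tau')$ holds for all finite graphs and all $\tau,\tau'$ if and only if $N\in\{1,2,4,8\}$.*

The last result is positive and concerns the purely bilinear model.

**Theorem D.** *Fix $V$, couplings $J_{xy}\ge0$ such that the graph $\{xy:J_{xy}>0\}$ on $V$ is connected, and monomials $F_1,F_2$. Let $H=N\sum_{\{x,y\}} J_{xy}s_{xy}$. Then either $F_1$ and $F_2$ are independent for every $N$, or $N\operatorname{Cov}_H(F_1,F_2)$ has a strictly positive limit as $N\to\infty$. In particular, $\operatorname{Cov}_H(F_1,F_2)\ge0$ for all $N\ge N_0(J,F_1,F_2)$.*

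*Moreover, the limits $G_{xy}=\lim_N\langle s_{xy}\rangle_H$ exist and satisfy*

$$\frac{\partial G_{ab}}{\partial J_{cd}}\ \ge\ \Bigl(\sqrt{G_{ac}G_{bd}}-\sqrt{G_{ad}G_{bc}}\Bigr)^2. \tag{1}$$

### What remains open

The counterexamples use interactions of degree two in the $s_{xy}$. They do not decide the purely bilinear model at a fixed $N\ge3$. For $N=3$ the biquadratic terms cannot be removed from the first statement of Theorem A, as one sees by fixing $\sigma_o$ and applying the componentwise inequalities of [3, 11].

We also do not decide (GKS2) for $N=4,8$, or the $\mathbb{CP}^{N-1}$ part of the conjecture in [1].

### Idea of the proof of Theorem A

Suppose two Ising variables $t_1,t_2$ control the signs of two sets of bonds. Griffiths' inequality would make $t_1$ and $t_2$ positively correlated. At zero temperature this says that frustration energy is subadditive.

For $N=1,2$ subadditivity holds because ground states can be multiplied. In Section 2 we show that, conversely, subadditivity forces a norm-preserving multiplication on $\mathbb R^N$. In Section 3 we build the controlling Ising variables out of ferromagnetic two-body couplings.

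## 2. Frustration and Hurwitz's theorem

We use the following classical result.

**Hurwitz's theorem** [8]. *A bilinear map $B:\mathbb R^N\times\mathbb R^N\to\mathbb R^N$ with $|B(x,y)|=|x|\,|y|$ for all $x,y$ exists if and only if $N\in\{1,2,4,8\}$.*

### 2.1 Subadditivity for $N\in\{1,2,4,8\}$

Let $B$ be such a map. Polarization gives $B(x,y)\cdot B(x,y')=|x|^2\,y\cdot y'$.

Let $\sigma,\sigma'$ be minimizers for $\tau,\tau'$. Let $R$ be Haar distributed in $O(N)$, and define unit vectors $\rho_x=B(R\sigma_x,\sigma'_x)$. Since $\mathbb E[(R\sigma_x)_i(R\sigma_y)_j]=\delta_{ij}s_{xy}/N$, we have

$$\mathbb E[\rho_x\cdot\rho_y]=\frac{s_{xy}}N\sum_{i=1}^N B(e_i,\sigma'_x)\cdot B(e_i,\sigma'_y)=s_{xy}s'_{xy}.$$

For $u,v\le1$ we have $1-uv\le(1-u)+(1-v)$. Therefore

$$\Phi_N(\tau\tau')\le\sum_e(1-\tau_es_e\,\tau'_es'_e)\le\Phi_N(\tau)+\Phi_N(\tau').$$

### 2.2 A signed graph whose ground states are linear

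For $k\ge2$ let

$$W_k=\Bigl\{x\in\mathbb R^{k+1}:\sum_i x_i=0\Bigr\},\qquad R_k=\Bigl\{\frac{e_i-e_j}{\sqrt2}:1\le i<j\le k+1\Bigr\}.$$

The set $R_k$ consists of $n_k=k(k+1)/2$ unit vectors in the $k$-dimensional space $W_k$. It has two properties.

**(a)** For $x\in W_k$,
$$\sum_{v\in R_k}(v\cdot x)^2=\frac12\sum_{i<j}(x_i-x_j)^2=\frac{k+1}2|x|^2.$$

**(b)** A quadratic form on $W_k$ that vanishes on $R_k$ is zero. Indeed, it vanishes on the basis vectors $f_i=e_i-e_{k+1}$ and on their differences, so its matrix in this basis is zero.

Distinct $u,v\in R_k$ have $u\cdot v\in\{0,\pm\frac12\}$. Let $\Gamma_k$ be the graph on $R_k$ that joins $u$ and $v$ when $u\cdot v=\pm\frac12$. Give that edge the sign $\varepsilon_{uv}=2\,u\cdot v$, and put

$$\phi_k=|E(\Gamma_k)|-\tfrac12(k-1)n_k.$$

The next lemma is an eigenvalue bound of Luttinger–Tisza type.

**Lemma 1.** *For any unit vectors $(\sigma_v)_{v\in R_k}$ in $\mathbb R^N$,*
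$$\sum_{e\in E(\Gamma_k)}(1-\varepsilon_es_e)\ge\phi_k .$$
*Equality holds if and only if $v\mapsto\sigma_v$ is the restriction of a linear map $W_k\to\mathbb R^N$.*

*Proof.* Let $\mathcal L_k\subset\mathbb R^{R_k}$ be the space of restrictions of linear functions. By (a), the matrix $(u\cdot v)_{u,v\in R_k}$ is $\frac{k+1}2$ times the orthogonal projection onto $\mathcal L_k$. Applying this to each coordinate of $\sigma$ gives

$$\sum_{e}\varepsilon_es_e=\sum_{u,v\in R_k}(u\cdot v)\,\sigma_u\cdot\sigma_v-n_k\le\frac{k+1}2n_k-n_k .$$

Equality holds exactly when every coordinate of $\sigma$ lies in $\mathcal L_k$. ∎

### 2.3 Failure of subadditivity for $N\notin\{1,2,4,8\}$

Take $k=2$ if $N$ is odd, and $k=N$ if $N$ is even. Let $\Gamma$ be the Cartesian product of $\Gamma_k$ and $\Gamma_N$. Its vertices are the pairs $(u,v)\in R_k\times R_N$. Its edges form two classes:

- $E_1$ consists of the $n_N$ copies of $\Gamma_k$, along which $u$ varies.
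- $E_2$ consists of the $n_k$ copies of $\Gamma_N$, along which $v$ varies.

Let $\tau=\varepsilon$ on $E_1$ and $\tau=1$ on $E_2$. Let $\tau'=1$ on $E_1$ and $\tau'=\varepsilon$ on $E_2$.

Since $k\le N$, both $W_k$ and $W_N$ embed isometrically in $\mathbb R^N$. The configurations $\sigma_{(u,v)}=u$ and $\sigma_{(u,v)}=v$, together with Lemma 1, give

$$\Phi_N(\tau)=n_N\phi_k,\qquad\Phi_N(\tau')=n_k\phi_N .$$

Lemma 1 also gives $\Phi_N(\tau\tau')\ge n_N\phi_k+n_k\phi_N$.

Suppose equality holds, and let $\sigma$ be a minimizer. Then $\sigma_{(u,v)}$ is linear in $u$ for each $v$, and linear in $v$ for each $u$. So each coordinate of $\sigma$ lies in

$$(\mathcal L_k\otimes\mathbb R^{R_N})\cap(\mathbb R^{R_k}\otimes\mathcal L_N)=\mathcal L_k\otimes\mathcal L_N .$$

Thus $\sigma_{(u,v)}=B(u,v)$ for a bilinear map $B:W_k\times W_N\to\mathbb R^N$.

The function $|B(x,y)|^2-|x|^2|y|^2$ vanishes on $R_k\times R_N$, because spins are unit vectors. Applying (b) in $x$ and then in $y$ shows that it vanishes identically.

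If $N$ is even, this contradicts Hurwitz's theorem.

If $N$ is odd, take an orthonormal basis $x_1,x_2$ of $W_2$ and put $B_i=B(x_i,\cdot)$. These are isometries $W_N\to\mathbb R^N$. The identity $|B_1y+B_2y|^2=2|y|^2$ gives $B_1y\cdot B_2y=0$ for all $y$. So $B_1^{\mathsf T}B_2$ is an invertible skew-symmetric operator in odd dimension, which is impossible.

In both cases

$$\Phi_N(\tau\tau')>\Phi_N(\tau)+\Phi_N(\tau'). \tag{2}$$

This completes the proof of Theorem C. ∎

### 2.4 Positive temperature

Keep $N$ and $\Gamma$ as in Section 2.3. For $i=1,2$, let $H_i$ be the sum of $s_e$ over the edges $e\in E_i$ with $\varepsilon_e=-1$. Let $H_0$ be the sum of $s_e$ over all other edges of $\Gamma$. For $t_1,t_2\in\{\pm1\}$ define

$$Z_{t_1t_2}=\int e^{\beta(H_0+t_1H_1+t_2H_2)}\,d\sigma .$$

The measure $d\sigma$ has full support. Hence, as $\beta\to\infty$,
$$\beta^{-1}\log Z_{t_1t_2}\longrightarrow\max_\sigma\,(H_0+t_1H_1+t_2H_2).$$
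For the sign patterns $++$, $-+$, $+-$, $--$, this maximum is $|E(\Gamma)|$ minus $0$, $\Phi_N(\tau)$, $\Phi_N(\tau')$, $\Phi_N(\tau\tau')$ respectively. By (2), we can fix $\beta>0$ such that

$$Z_{++}Z_{--}<Z_{+-}Z_{-+}. \tag{3}$$

## 3. Switching signs with ferromagnetic pair couplings

We now make one Ising variable control the signs of many bonds. The main step is a device that copies a sign from one place to another without coupling the directions of the spins there.

Call a continuous function $w:\mathbb S^V\to(0,\infty)$ *realizable* if it is a uniform limit of functions

$$\sigma\longmapsto c\int_{\mathbb S^U} e^{H(\sigma,\xi)}\,d\xi .$$

Here $c>0$, $U$ is a finite set of auxiliary sites, and $H$ is a pair ferromagnet on $V\sqcup U$. All three may vary along the sequence.

The following operations preserve realizability:

- multiplication by a positive constant;
- products, using disjoint auxiliary sets;
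- integration over some of the spins;
- uniform limits, when the limit is strictly positive.

One more operation is available.

**Lemma 2 (locking).** *If $w(\sigma,\xi)$ is realizable on $\mathbb S^V\times\mathbb S$ and $x\in V$, then $\sum_{t=\pm1}w(\sigma,t\sigma_x)$ is realizable on $\mathbb S^V$.*

*Proof.* Integrate $w(\sigma,\xi)$ against the probability measure proportional to $e^{K(\xi\cdot\sigma_x)^2}d\xi$. The normalizing constant does not depend on $\sigma_x$, so the result is realizable. As $K\to\infty$, this measure concentrates with equal mass at $\sigma_x$ and $-\sigma_x$. The convergence of the integrals is uniform in $\sigma$ because $w$ is uniformly continuous. ∎

A locked pair of spins has the form $(\xi,t\xi)$ with $\xi\in\mathbb S$ and $t=\pm1$. Join two such pairs $(\xi,t\xi)$ and $(\eta,t'\eta)$ by two bilinear bonds of strength $A$, first spin to first spin and second to second. Up to a constant, the resulting weight is

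$$T_A(\xi,t;\eta,t')=\frac1{c_A}\,e^{A(1+tt')\,\xi\cdot\eta},\qquad c_A=\int e^{2A\,\xi\cdot\eta}\,d\eta .$$

A ladder made of $L$ such steps has weight $T_A^L$. Here kernels are composed using $d\eta$ and counting measure on $\{\pm1\}$.

**Lemma 3 (a ladder transmits only the sign).** *Let $L=32\lceil e^A\rceil+1$. As $A\to\infty$,*
$$T_A^L(\xi,t;\eta,t')\longrightarrow\mathbf 1\{t=t'\}\quad\text{uniformly in }\xi,\eta .$$

*Proof.* Let $P(\xi,\eta)=c_A^{-1}e^{2A\xi\cdot\eta}$ and $\Pi(\xi,\eta)=1$. Both are symmetric Markov kernels on $\mathbb S$, and $P\Pi=\Pi P=\Pi^2=\Pi$. Let $X$ be the $2\times2$ matrix that exchanges the two signs. Then $T_A=P\otimes I+c_A^{-1}\,\Pi\otimes X$, so

$$T_A^L=(P^L-\Pi)\otimes I+\Pi\otimes(I+c_A^{-1}X)^L. \tag{4}$$

Below, $\kappa_1,\kappa_2\in(0,1)$ depend only on $N$.

Restricting the integral defining $c_A$ to $\xi\cdot\eta\ge\frac34$ gives $c_A\ge\kappa_1e^{3A/2}$. Hence $L/c_A\to0$, and $(I+c_A^{-1}X)^L\to I$.

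It remains to show that $P^L\to1$ uniformly. Since $1\le c_A\le e^{2A}$, we have

$$e^{-A\,d(\xi,\eta)^2}\le P(\xi,\eta)\le e^{2A},$$

where $d$ is geodesic distance.

Given $\xi$ and $\eta$, divide a shortest geodesic between them into 32 equal parts. In the integral defining $P^{32}(\xi,\eta)$, restrict each of the 31 intermediate spins to lie within distance $\frac1{100}$ of the corresponding division point. Each step then has length at most $\frac\pi{32}+\frac1{50}<\frac18$. Therefore

$$P^{32}(\xi,\eta)\ge\delta:=\kappa_2\,e^{-A/2}.$$

We finish with Doeblin's argument. Write $P^{32}=\delta\Pi+(1-\delta)Q$, where $Q$ is a symmetric Markov kernel. Then

$$P^{32n+1}-\Pi=(1-\delta)^n(Q^nP-\Pi).$$

The kernel $Q^nP$ takes values in $[0,e^{2A}]$. With $n=\lceil e^A\rceil$ we obtain

$$|P^L(\xi,\eta)-1|\le\exp\bigl(2A-\kappa_2e^{A/2}\bigr)\longrightarrow0 .$$

The lemma now follows from (4). ∎

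**Proposition 4.** *For any pairs $x_1y_1,\dots,x_my_m$ in $V$ and any $J_1,\dots,J_m\ge0$, the function $\cosh\bigl(\sum_jJ_js_{x_jy_j}\bigr)$ is realizable.*

*Proof.* Take $L$ as in Lemma 3 and carry out the following steps.

1. For each $j$, add a spin $\xi_j$ and couple it to $\sigma_{y_j}$ by a bilinear bond of strength $J_j$.
2. For each $j<m$, add two paths of $L$ bilinear bonds of strength $A$, with new interior sites. The first joins $\sigma_{x_j}$ to $\sigma_{x_{j+1}}$. The second joins $\xi_j$ to $\xi_{j+1}$.
3. Using Lemma 2, lock each $\xi_j$ to $\sigma_{x_j}$. Also lock each interior spin of a second path to the corresponding spin of the first path.
4. Integrate out the interior spins of the first paths.

Up to a positive constant, this produces the realizable function

$$\sum_{t_1,\dots,t_m=\pm1}\ \prod_{j=1}^me^{t_jJ_js_{x_jy_j}}\ \prod_{j=1}^{m-1}T_A^L(\sigma_{x_j},t_j;\sigma_{x_{j+1}},t_{j+1}).$$

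By Lemma 3, as $A\to\infty$ only the terms with $t_1=\dots=t_m$ survive. The function converges uniformly to $2\cosh\bigl(\sum_jJ_js_{x_jy_j}\bigr)$. ∎

## 4. Proof of Theorem A

Take $\Gamma,H_0,H_1,H_2$ and $\beta$ from Section 2.4, and add three new sites $o,a,b$. By Proposition 4, the weight

$$w=e^{\beta H_0}\cosh(\beta H_1+s_{oa})\cosh(\beta H_2+s_{ob})$$

is realizable. It can be written as

$$w=\frac14\sum_{t_1,t_2=\pm1}e^{\beta(H_0+t_1H_1+t_2H_2)}\;e^{t_1s_{oa}}\;e^{t_2s_{ob}} .$$

Regard the summand as a joint weight for $(\sigma,t_1,t_2)$. Under $d\sigma$, the variables $s_{oa}$ and $s_{ob}$ are symmetric, independent of each other, and independent of the spins on $\Gamma$. This has two consequences:

- The law of $(t_1,t_2)$ is proportional to $Z_{t_1t_2}$.
- Given $(t_1,t_2)$, the variables $s_{oa}$ and $s_{ob}$ are independent, with means $t_1\mu$ and $t_2\mu$. Here $\mu=\int s_{oa}e^{s_{oa}}d\sigma\big/\int e^{s_{oa}}d\sigma>0$.

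Hence, under the probability measure proportional to $w\,d\sigma$,

$$\operatorname{Cov}(s_{oa},s_{ob})=\mu^2\operatorname{Cov}(t_1,t_2)=4\mu^2\,\frac{Z_{++}Z_{--}-Z_{+-}Z_{-+}}{(Z_{++}+Z_{+-}+Z_{-+}+Z_{--})^2}.$$

This is negative by (3).

The covariance is continuous under uniform convergence of the weight. Since $w$ is realizable, some finite pair ferromagnet has $\operatorname{Cov}_H(s_{oa},s_{ob})<0$. This proves the first statement.

For the second statement, number the sites of this ferromagnet $1,\dots,n$. Partition the box $\{1,\dots,n\}^2\times\{0,1\}$ into the sets

$$\Lambda_x=\{(x,j,0):1\le j\le n\}\cup\{(i,x,1):1\le i\le n\}.$$

With its nearest-neighbour bonds, each $\Lambda_x$ is a tree, which we root at $(x,x,0)$. For $x<y$, the bond $e_{xy}$ from $(x,y,0)$ to $(x,y,1)$ joins $\Lambda_x$ to $\Lambda_y$.

Give $e_{xy}$ the couplings $J_{xy},K_{xy}$. Give each tree bond a bilinear coupling $A$, and set all other couplings to zero.

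With only the tree couplings present, the root spins are independent and uniform. As $A\to\infty$, the distance from each spin to its root spin tends to zero in probability. The rest of the Gibbs weight is a fixed positive continuous function. So the covariance of the bond variables on $e_{oa}$ and $e_{ob}$ converges to the negative number found above.

Fix a large $A$. By continuity, the covariance stays negative when all zero nearest-neighbour couplings are made slightly positive. ∎

**Remark.** If four-spin interactions are allowed, Section 3 is not needed. Take

$$H=\beta(H_0+s_{oa}H_1+s_{ob}H_2)+K(s_{oa}^2+s_{ob}^2).$$

As $K\to\infty$, the law of $(s_{oa},s_{ob})$ converges to that of $(t_1,t_2)$, so the covariance is eventually negative. For $N=3$ this violates (GKS2) with $3\cdot6+3=21$ spins.

## 5. Proof of Theorem B

An auxiliary sign turns (CGKS2) into Ginibre's inequality with many minus signs. The failure of that inequality for $N\ge3$ is due to Sylvester [14]. We verify the case we need for completeness, and claim no novelty for it.

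**Lemma 5.** *For every $N$,*

$$I_N:=\iint\prod_{1\le i<j\le5}(s_{ij}-s'_{ij})\,d\sigma\,d\sigma'=-\frac{96\,(N^2-1)(N-2)}{N^8(N+2)^4}.$$

*Proof.* For a set $D$ of edges of the complete graph on five vertices, put $W(D)=\int\prod_{e\in D}s_e\,d\sigma$. Then

$$I_N=\sum_D(-1)^{|D|}\,W(D)\,W(D^c).$$

We have $W(D)=0$ unless all degrees in $D$ are even. There are 64 such sets: the empty set, 10 triangles, 15 four-cycles, the 26 complements of these, and 12 five-cycles. The complement of a five-cycle is a five-cycle.

Put $q=N(N+2)$. For one spin $\xi$,

$$\int(\xi\cdot a)(\xi\cdot b)\,d\xi=\frac{a\cdot b}N,$$

$$\int(\xi\cdot a)(\xi\cdot b)(\xi\cdot c)(\xi\cdot d)\,d\xi=\frac{(a\cdot b)(c\cdot d)+(a\cdot c)(b\cdot d)+(a\cdot d)(b\cdot c)}q .$$

These formulas give the following values.

- A cycle of length $\ell$ has $W=N^{1-\ell}$.
- The complement of a four-cycle is two triangles sharing a vertex, so $W=N^{-4}$.
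- The complement of a triangle has $W=N^{-3}\int s_{12}^4\,d\sigma=3/(N^3q)$.

For the complete graph, integrate first over $\sigma_5$ and then over $\sigma_4$:

$$W=\frac3{q^2}\int\bigl(s_{12}^3s_{13}s_{23}+2s_{12}^2s_{13}^2s_{23}^2\bigr)d\sigma=\frac3{q^2}\Bigl(\frac3{Nq}+\frac{2(N+8)}{q^2}\Bigr)=\frac{3(5N+22)}{q^4}.$$

Therefore

$$I_N=\frac{6(5N+22)}{N^4(N+2)^4}-\frac{60}{N^6(N+2)}+\frac{30}{N^7}-\frac{12}{N^8},$$

which simplifies to the stated value. ∎

Now let $N\ge3$, so that $I_N<0$. Add sites $6$ and $7$, and put $t=s_{67}$. In (CGKS2) take $F_1=F_2=t$. For the $M_i$ take the ten monomials $t\,s_{ij}$ with $i<j\le5$, together with $r$ copies of $t^2$.

Integrating out the first five sites in both copies turns the left side of (CGKS2) into

$$\mathbb E\bigl[(t^2+t'^2)^r\,(t-t')^2\,g(t,t')\bigr],\qquad g(t,t')=\iint\prod_{i<j\le5}(t\,s_{ij}+t's'_{ij})\,d\sigma\,d\sigma'.$$

Here $t$ and $t'$ are independent and symmetric, with support $[-1,1]$. The polynomial $g$ satisfies $g(1,-1)=g(-1,1)=I_N$.

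As $r\to\infty$, the law of $(t,t')$ reweighted by $(t^2+t'^2)^r$ converges to the uniform law on $\{\pm1\}^2$. So the expression above, divided by $\mathbb E(t^2+t'^2)^r$, tends to $2I_N<0$. Hence (CGKS2) fails for large $r$. ∎

## 6. Proof of Theorem D

### 6.1 The large-$N$ limit

The limit is the generalized spherical model; compare [10]. We derive the form we need.

Let $p=|V|$ and $N\ge p$. Under $d\sigma$, the Gram matrix $S=(s_{xy})$ has density proportional to $(\det S)^{(N-p-1)/2}$ on the set of positive definite matrices with unit diagonal [12, Theorem 5.1.3]. Under the Gibbs measure its density is therefore proportional to $(\det S)^{-(p+1)/2}e^{N\psi(S)}$, where

$$\psi(S)=\tfrac12\log\det S+\sum_{\{x,y\}}J_{xy}S_{xy}.$$

The domain is bounded and convex. The function $\psi$ has negative definite Hessian and tends to $-\infty$ at the boundary. So it has a unique maximizer $G$, which depends smoothly on $J$. The critical point equation is

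$$G^{-1}=D-J, \tag{5}$$

where $D$ is diagonal and $J$ is viewed as a symmetric matrix with zero diagonal.

The matrix $D-J$ is positive definite and irreducible, with nonpositive off-diagonal entries. Its Neumann series shows that all entries of $G$ are strictly positive.

The factor $(\det S)^{-(p+1)/2}e^{(p+1)\psi(S)}$ is bounded, so Laplace's method applies. It shows that $\sqrt N(S-G)$ converges, with all moments, to a centred Gaussian vector with covariance $(-\operatorname{Hess}\psi(G))^{-1}$. By implicit differentiation, the $(e,f)$ entry of this covariance is $\partial G_e/\partial J_f$. Thus $\langle s_{xy}\rangle_H\to G_{xy}$, and

$$\lim_{N\to\infty}N\operatorname{Cov}_H(F_1,F_2)=\sum_{e,f}\partial_eF_1(G)\,\frac{\partial G_e}{\partial J_f}\,\partial_fF_2(G). \tag{6}$$

Here $e$ and $f$ range over all unordered pairs of distinct sites. The number $\partial_eF_i(G)$ is positive if $s_e$ occurs in $F_i$, and zero otherwise.

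### 6.2 A matrix lemma

Write $\circ$ for the entrywise product and $g_c$ for column $c$ of $G$. Part (i) below is a case of a theorem of Chen [2]. We give a short proof that also yields (ii).

**Lemma 6.** *Let $G$ be positive definite with positive entries, and suppose $G^{-1}$ has nonpositive off-diagonal entries. Put $C=G\circ G$. Then:*

*(i) $C^{-1}$ has nonpositive off-diagonal entries.*

*(ii) The vector $C^{-1}(g_c\circ g_d)$ is nonnegative for all $c,d$.*

*Proof.* The matrix $C$ is positive definite by Schur's product theorem.

We first show that (i) implies (ii). Fix an index $i$ and put $\theta=G_{id}/G_{ic}$. The vector

$$h=\theta\,g_c\circ g_c+\theta^{-1}g_d\circ g_d-2\,g_c\circ g_d$$

is nonnegative and has $h_i=0$. By (i), $(C^{-1}h)_i\le0$. Since $g_c\circ g_c$ is column $c$ of $C$,

$$2\bigl(C^{-1}(g_c\circ g_d)\bigr)_i=\theta\,\delta_{ic}+\theta^{-1}\delta_{id}-(C^{-1}h)_i\ge0 .$$

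We now prove (i) by induction on the size of $G$. Size one is trivial. Fix an index $x$, and let $U$ be the set of the other indices.

By the Schur complement formula, the principal submatrix $G_{UU}$ satisfies the hypotheses. Also,

$$G_{Ux}=G_{UU}\,\nu,\qquad\text{where }\nu=-(G^{-1})_{Ux}/(G^{-1})_{xx}\ge0 .$$

Hence $C_{Ux}=\sum_{c,d\in U}\nu_c\nu_d\,(g_c\circ g_d)|_U$. Statement (ii) for $G_{UU}$ gives $C_{UU}^{-1}C_{Ux}\ge0$. Therefore

$$(C^{-1})_{Ux}=-(C^{-1})_{xx}\,C_{UU}^{-1}C_{Ux}\le0 .$$

Since $x$ was arbitrary, (i) follows. ∎

### 6.3 Proof of (1)

Fix $c\ne d$, and put $Y=\partial G/\partial J_{cd}$ and $\lambda_i=\partial D_{ii}/\partial J_{cd}$. Differentiating (5) gives

$$Y_{ab}=G_{ac}G_{bd}+G_{ad}G_{bc}-\sum_i\lambda_iG_{ai}G_{bi}. \tag{7}$$

The diagonal of $G$ is constant, so $Y_{aa}=0$. That is,

$$\sum_i\lambda_iG_{ai}^2=2G_{ac}G_{ad}\quad\text{for all }a .$$

Hence $\lambda=2C^{-1}(g_c\circ g_d)$, and $\lambda\ge0$ by Lemma 6. The Cauchy–Schwarz inequality now gives

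$$\sum_i\lambda_iG_{ai}G_{bi}\le2\sqrt{G_{ac}G_{ad}G_{bc}G_{bd}} . \tag{8}$$

Substituting (8) into (7) proves (1). In particular, every term in (6) is nonnegative.

### 6.4 The equality case

Paths and neighbours below refer to the graph $\{xy:J_{xy}>0\}$.

**Lemma 7.** *If $Y_{ab}=0$, then some vertex $z$ lies on every path from $\{a,b\}$ to $\{c,d\}$.*

*Proof.* The diagonal of $(D-J)G=I$ reads $D_{ii}=1+\sum_jJ_{ij}G_{ij}$. Differentiating,

$$\lambda_i=\sum_jJ_{ij}Y_{ij}+G_{cd}\,\mathbf 1\{i\in\{c,d\}\}. \tag{9}$$

All terms on the right are nonnegative. So the set $\Omega=\{i:\lambda_i>0\}$ contains $c$ and $d$.

Call two vertices *equivalent* if their rows of $G$, restricted to $\Omega$, are proportional. We have three facts.

- If $Y_{ij}=0$, then equality holds in (8) for the pair $i,j$. So $i$ and $j$ are equivalent.
- If $i\notin\Omega$, then (9) gives $Y_{ij}=0$ for every neighbour $j$. So $i$ is equivalent to all its neighbours.
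- Two distinct vertices of $\Omega$ are never equivalent, because the $2\times2$ principal minors of $G$ are positive.

Since $Y_{ab}=0$, the vertices $a$ and $b$ are equivalent. Any path from $\{a,b\}$ to $\{c,d\}$ stays in their class up to and including its first vertex in $\Omega$. That class contains at most one vertex of $\Omega$, and this is the required $z$. ∎

Suppose now that the limit (6) is zero. We must show that $F_1$ and $F_2$ are independent for every $N$.

A *block* of the graph is a maximal 2-connected subgraph or a bridge. Say that a pair $ab$ *uses* a block if a self-avoiding path from $a$ to $b$ contains an edge of that block.

We claim that a pair $ab$ occurring in $F_1$ and a pair $cd$ occurring in $F_2$ never use a common block. Since (6) vanishes, $\partial G_{ab}/\partial J_{cd}=0$. Let $z$ be the vertex given by Lemma 7.

Suppose both pairs use a block $\mathcal B$. Let $\pi(x)$ be the vertex of $\mathcal B$ nearest to $x$. Then $\pi(a)\ne\pi(b)$ and $\pi(c)\ne\pi(d)$. After relabelling within each pair, both $\pi(a)$ and $\pi(c)$ differ from $\pi(z)$. Go from $a$ to $\pi(a)$ by a shortest path, then to $\pi(c)$ inside the connected graph $\mathcal B\setminus\{\pi(z)\}$, then to $c$ by a shortest path. This route avoids $z$, a contradiction. The claim follows.

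Colour red the blocks used by pairs of $F_1$, and colour all other blocks blue. Every cycle lies in one block. So the monochromatic connected components are glued along single vertices in the pattern of a tree.

Consider a leaf component of this tree, and condition on its attaching spin and on all spins outside it. By rotation invariance, the conditional law of its Gram matrix does not depend on the conditioning. Removing leaves one at a time shows that the Gram matrices of all the components are independent.

Finally, $F_1$ is a function of the Gram matrices of the red components. By the claim, $F_2$ is a function of those of the blue components. So $F_1$ and $F_2$ are independent, which proves Theorem D. ∎
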